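\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\can}{\mathsf{can}}
\newcommand{\cc}{\mathfrak{C}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\hit}{\rightharpoonup}

\begin{document}
\title{Galois Corings and Inner Faithful Hopf Actions on Division Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cuadra, Etingof and Walton asked whether an inner faithful action of
a semisimple and cosemisimple Hopf algebra on a division algebra,
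over an algebraically closed field, must be Hopf-Galois. We prove
that it must, in every characteristic and without assuming
cosemisimplicity. The same holds for every finite dimensional Hopf
algebra when the center of the division algebra is the base field.
In that case, duality gives a Galois correspondence with coideal
subalgebras. Both results extend to simple artinian algebras under a
condition on the centralizer of the invariants.
\end{abstract}

\section*{Introduction}

A finite group acting faithfully on a field defines a Galois
extension whose degree is the order of the group. For a finite
dimensional Hopf algebra $H$, faithfulness is replaced by
\emph{inner faithfulness}: the action does not factor through a
proper Hopf quotient of $H$. If $H$ acts on a division algebra $D$,
then $[D:D^H]\leq \dim H$, and equality holds exactly when the
extension is Hopf-Galois \cite[Theorem 8.3.7]{Mo}. Cuadra, Etingof
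and Walton asked in \cite[Question 3.5]{CEW} whether equality holds
whenever the base field is algebraically closed, $H$ is semisimple
and cosemisimple, and the action is inner faithful.
\par\smallskip

Several cases are known. For commutative $D$ the answer is
affirmative by a theorem of Etingof and Walton \cite{EW}. It rests on
the finiteness of the set of coideal subalgebras, which Skryabin
\cite{Sk2} later proved under weaker hypotheses in positive
characteristic. Division algebras whose degree satisfies a
coprimality condition are treated in \cite[Proposition 3.3]{CEW}.
Cuadra and Etingof \cite[Theorem 3.1]{CE} settled the case of group
algebras in characteristic zero. Recently, Li and Zhu
\cite[Section 4]{LZ} studied the central idempotents of the smash
product for homogeneous inner faithful semisimple actions on
noetherian PI Artin-Schelter regular algebras, and proved that this
smash product is prime.
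\par\smallskip

We use Sweedler's coring form of the
Jacobson-Bourbaki Theorem \cite{Sw} and, in Section \ref{duality}, its extension to simple
artinian rings by Cuadra and G\'omez-Torrecillas \cite{CG}, whom we
follow in passing to such rings. There, a
simple artinian subring is encoded by a simple cosemisimple coring,
and rings of operators are recovered by duality. An action of $H$ on
$D$ has its own coring, which contains that of $D^H\subseteq D$, and
the action is Galois precisely when this larger coring is simple. If
$H$ is semisimple, its simple components are given by the central
idempotents of $D\#H$. We prove that the coordinates of these
idempotents are algebraic over the base field. As in \cite{EW}, the
aim is to show that something defined over a large field is constant.
Here we do so by means of orders over discrete valuation rings.
\par\smallskip

Our main result (Theorem \ref{main}) says that an inner faithful
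action of a semisimple Hopf algebra on a simple artinian algebra $A$
is Galois, provided that the centralizer of $A^H$ has no algebraic
elements other than the scalars. This condition is automatic for
division algebras. Hence the question of \cite{CEW} has an
affirmative answer, and cosemisimplicity is not needed (Corollary
\ref{division}). Section \ref{coring} prepares the proof and Section
\ref{orders} completes it.
\par\smallskip

Section \ref{duality} drops the semisimplicity of $H$ and assumes
instead that the center of $A$ is the base field. The action is again
Galois, and the intermediate simple artinian algebras correspond to
the left coideal subalgebras of $H$ (Theorem \ref{corresp}).
Correspondences of this kind were obtained by Masuoka and Yanai
\cite{MY} for outer actions of pointed Hopf algebras on prime rings,
and by Izumi, Longo and Popa \cite{ILP} for von Neumann algebras. Both
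of our theorems imply the primeness of smash products over Ore domains
(Corollary \ref{ore}). The Appendix shows that, without either
hypothesis, $[D:D^H]$ need not even divide $\dim H$ in characteristic
zero.
\par\bigskip

Throughout, $k$ is an algebraically closed field of any
characteristic, and algebras, bimodules and unadorned tensor products
are over $k$. We write $H$ for a finite dimensional Hopf algebra with
counit $\varepsilon$, antipode $S$ and comultiplication
$\Delta(h)=\sum h_1\otimes h_2$. Its dual is $K=H^*$, so $H$ is
semisimple if and only if $K$ is cosemisimple. A left coideal of $H$
is a subspace $X$ with $\Delta(X)\subseteq H\otimes X$. An action of
$H$ on an algebra $A$ is a left $H$-module algebra structure. It is
inner faithful if no nonzero Hopf ideal annihilates $A$. For
$X\subseteq H$ we put
$A^X=\{a\in A: x\cdot a=\varepsilon(x)a \text{ for all } x\in X\}$.
The smash product $A\#H$ is $A\otimes H$ with the multiplication
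$(a\#h)(b\#h')=\sum a(h_1\cdot b)\#h_2h'$. It contains $A$ and $H$ as
subalgebras, and $A$ is a left module over it by
$(a\#h)\cdot b=a(h\cdot b)$. We refer to \cite{Mo} for Hopf actions
and to \cite{CG,EG} for corings.

\section{The coring of an action and its central elements}\label{coring}

In this section $H$ acts on a simple artinian algebra $A$ with center
$Z$. We put
\[
E=A^H,\qquad R=A\#H .
\]
The endomorphisms of the left $R$-module $A$ are the right
multiplications by elements of $E$. Since $R$ is a free left
$A$-module of finite rank, $\cc=\Hom_A({}_AR,{}_AA)$ is an
$A$-coring. Its bimodule structure is $(a\psi b)(r)=\psi(ra)b$, its
right dual is $R$, and its left comodules are the left $R$-modules.
The module $A$ corresponds to the group-like element $g\in\cc$ given
by $g(r)=r\cdot 1$. We thus have a homomorphism of $A$-corings
\[
\can:A\otimes_E A\longrightarrow \cc,\qquad
\can(a\otimes_E b)(r)=(agb)(r)=(r\cdot a)b .
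\]

\begin{definition}
The action is \emph{Galois} if $\can$ is bijective.
\end{definition}

Identify $\cc$ with $A\otimes K$, and let $a\mapsto\sum a_0\otimes a_1$
be the coaction of $K$ on $A$. Then
$\can(a\otimes_E b)=\sum a_0b\otimes a_1$. As the antipode is
bijective, the definition says that $E\subseteq A$ is a Hopf-Galois
extension in the usual sense \cite[Section 8.1]{Mo}.

The next proposition is the case of the structure theory of simple
cosemisimple corings that we need, see \cite[Proposition 4.2]{EG} and
\cite[Section 1]{CG}.

\begin{proposition}\label{simple}
Assume that the ring $R$ is simple. Then $E$ is simple artinian,
$A_E$ is finitely generated, the map $R\to\End(A_E)$ is bijective,
and the action is Galois. In particular, $\cc$ is the simple
cosemisimple coring $A\otimes_EA$.
\end{proposition}

\begin{proof}
The ring $R$ is artinian, and $A$ is a nonzero cyclic $R$-module. The
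first three assertions therefore follow from Wedderburn's theorem.
The map $\can$ is a homomorphism between finitely generated
projective right $A$-modules, and its dual is $R\to\End(A_E)$. Hence
$\can$ is bijective.
\end{proof}

\begin{remark}\label{bound}
Let $A=D$ be a division algebra, so that $E$ is one as well. The
kernel of $\can$ is a coideal of $D\otimes_ED$. Sweedler's
correspondence \cite[Theorem 2.1]{Sw}, \cite[Corollary 2.6]{CG}
assigns to it the division ring $\{b\in D: bg=gb\}=E$, so the kernel
is zero. Comparing right dimensions over $D$ gives
$\dim D_E\leq\dim H$, with equality if and only if the action is
Galois.
\end{remark}

To decide whether $R$ is simple we study the centralizer
\[
L=\{\ell\in R:\ell a=a\ell \text{ for all } a\in A\},
\]
which contains the center of $R$. Recall that $R$ is a left
$K$-module algebra under
\[
f\hit(a\#h)=\sum a\#h_1f(h_2),
\]
and that each $f\in K$ acts by an $A$-bimodule endomorphism. Fix dual
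bases $\{h_i\}$ of $H$ and $\{f_i\}$ of $K$.

\begin{lemma}\label{centralizer}
The ring $L$ is a finite dimensional $Z$-algebra, it is stable under
$K$, and $K$ acts $Z$-linearly on it. The map
$\pi:L\to A$, $\pi(\ell)=\ell\cdot1$, is an anti-homomorphism of
algebras whose image centralizes $E$. Moreover,
\begin{equation}\label{coordinates}
\ell=\sum_i\pi(f_i\hit\ell)\#h_i\qquad\text{for all }\ell\in L .
\end{equation}
\end{lemma}

\begin{proof}
The field $Z$ is central in $L$. Stability and $Z$-linearity hold
because $K$ acts by bimodule maps. Multiplication gives a ring
homomorphism $A\otimes_ZL\to R$. Since $A$ is simple with center $Z$,
its kernel has the form $A\otimes_ZI$ for an ideal $I$ of $L$. The
map is injective on $L$, so $I=0$. Comparing lengths of left
$A$-modules, we get $\dim_ZL\leq\dim H$.

For $\ell\in L$ and $a\in A$ we have
$\ell\cdot a=(\ell a)\cdot1=(a\ell)\cdot 1=a\pi(\ell)$. Taking
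$a=\pi(\ell')$ shows that $\pi(\ell\ell')=\pi(\ell')\pi(\ell)$. If
$a\in E$, then also $\ell\cdot a=\pi(\ell)a$, so $\pi(\ell)$ commutes
with $a$. Finally, if $\ell=\sum_ja_j\#h_j$, then
$\pi(f_i\hit\ell)=\sum_ja_jf_i(h_j)=a_i$.
\end{proof}

Inner faithfulness enters our two theorems only through the following
lemma.

\begin{lemma}\label{inner}
If the action is inner faithful, then $L\cap H=k$.
\end{lemma}

\begin{proof}
Let $C\subseteq K$ be the subcoalgebra spanned by the functionals
$h\mapsto\varphi(h\cdot a)$, where $a\in A$ and
$\varphi\in\Hom_k(A,k)$. The subalgebra generated by $C$ is a
subbialgebra of $K$, and hence a Hopf subalgebra, because $K$ is
finite dimensional. Its annihilator in $H$ is a Hopf ideal that kills
$A$. Therefore $C$ generates $K$.

Let $\ell\in L\cap H$. The equality $\ell a=a\ell$ reads
$\sum(\ell_1\cdot a)\otimes\ell_2=a\otimes\ell$. Thus
\begin{equation}\label{trivial}
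\sum f(\ell_1)\ell_2=f(1)\ell
\end{equation}
for all $f\in C$. The left-hand side defines a right action of $K$ on
$H$, and $f\mapsto f(1)$ is a character of $K$. Hence the elements
$f$ satisfying \eqref{trivial} form a subalgebra, and \eqref{trivial}
holds for all $f\in K$. Applying $\varepsilon$ gives
$f(\ell)=f(1)\varepsilon(\ell)$ for all $f$, that is,
$\ell=\varepsilon(\ell)1$.
\end{proof}

We will use the following condition on the action:
\begin{itemize}
\item[(C)] \emph{Every element of $A$ that commutes with $A^H$ and is
algebraic over $k$ belongs to $k$.}
\end{itemize}
It holds for every action on a division algebra, since $k$ is
algebraically closed.

\begin{proposition}\label{scalar}
Assume that the action is inner faithful and satisfies {\rm (C)}. Let
$\ell\in L$ be such that $f\hit\ell$ is algebraic over $k$ for every
$f\in K$. Then $\ell\in k$.
\end{proposition}

\begin{proof}
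By Lemma \ref{centralizer}, the elements $\pi(f_i\hit\ell)$ are
algebraic over $k$ and commute with $E$. By (C), they are scalars.
Now \eqref{coordinates} gives $\ell\in H$, and Lemma \ref{inner}
applies.
\end{proof}

\section{Semisimple actions and stable orders}\label{orders}

In this section $H$ is semisimple. Our task is to verify the
hypothesis of Proposition \ref{scalar} for central idempotents. We
need the following theorem of Skryabin. For finite dimensional module
algebras in characteristic zero it is due to Linchenko \cite{Li}.

\begin{theorem}\cite{Sk1}\label{radical}
Let $K$ be a finite dimensional cosemisimple Hopf algebra over a
field. The Jacobson radical of any right artinian left $K$-module
algebra is stable under $K$.
\end{theorem}

Let $\OO\supseteq k$ be a discrete valuation ring with uniformizer
$\varpi$ and field of fractions $F$. Let $T$ be a finite product of
matrix algebras over $F$. A \emph{lattice} is a finitely generated
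$\OO$-submodule that spans $T$ over $F$. An \emph{order} is a lattice
that is also a subring containing $1$. For each lattice $M$, the set
\[
O(M)=\{x\in T:xM\subseteq M\}
\]
is an order. The elements of an order are integral over $\OO$, so the
characteristic polynomials of their matrix components have
coefficients in $\OO$.

The next proof adapts the classical argument with the idealizer of
the radical, from the theory of hereditary orders \cite{Re}, to
orders with a Hopf action.

\begin{lemma}\label{order}
Assume that $T$ is a left $K$-module algebra and that $K$ acts
$F$-linearly. Then there is a $K$-stable order containing all central
idempotents of $T$.
\end{lemma}

\begin{proof}
If $M$ is a $K$-stable lattice, then $O(M)$ is $K$-stable, because
\[
(f\hit x)m=\sum f_1\hit\bigl(x\,(S(f_2)\hit m)\bigr)
\qquad(f\in K,\ x\in T,\ m\in M).
\]
Stable lattices exist, since $K$ is finite dimensional. Hence there
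is a stable order $\Lambda_0$. Every order containing $\Lambda_0$
lies in the lattice dual to $\Lambda_0$ for the nondegenerate form
given by the sum of the matrix traces. We can therefore choose an
order $\Lambda$ that is maximal among the stable ones.

Let $\rr\subseteq\Lambda$ be the inverse image of the Jacobson
radical of the artinian $K$-module algebra $\Lambda/\varpi\Lambda$.
By Theorem \ref{radical}, $\rr$ is a stable lattice. Thus $O(\rr)$ is
a stable order containing $\Lambda$, and maximality gives
\begin{equation}\label{idealizer}
O(\rr)=\Lambda .
\end{equation}

Let $e\in T$ be a central idempotent, and consider the order
$\Lambda'=\Lambda+\Lambda e$. Since $e$ is central,
$\Lambda'\rr=\rr\Lambda'$. Some power of $\rr$ lies in
$\varpi\Lambda$, and some power of $\varpi$ carries $\Lambda'$ into
$\Lambda$. Hence, for large $N$,
\begin{equation}\label{nilpotent}
(\Lambda'\rr)^N=\Lambda'\rr^N\subseteq\varpi\Lambda .
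\end{equation}
Suppose that $\Lambda'\neq\Lambda$. Let $j\geq1$ be minimal such that
$\Lambda'\rr^j\subseteq\Lambda$, and pick
$x\in\Lambda'\rr^{j-1}$ with $x\notin\Lambda$. Then $x\rr$ is a right
ideal of $\Lambda$ contained in $\Lambda'\rr$. By \eqref{nilpotent},
its image in $\Lambda/\varpi\Lambda$ is nilpotent. Thus
$x\rr\subseteq\rr$, which contradicts \eqref{idealizer}. Therefore
$e\in\Lambda$.
\end{proof}

\begin{proposition}\label{algebraic}
Let $Z\supseteq k$ be a field, and let $L$ be a finite dimensional
$Z$-algebra that is a left $K$-module algebra with $Z$-linear action.
If $e\in L$ is a central idempotent and $f\in K$, then $f\hit e$ is
algebraic over $k$.
\end{proposition}

\begin{proof}
Extending scalars, we may assume that $Z$ is algebraically closed.
The Jacobson radical of $L$ is nilpotent, and it is $K$-stable by
Theorem \ref{radical}. An element that is algebraic over $k$ modulo a
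nilpotent ideal is algebraic over $k$. So we may also assume that
$L=\prod_iM_{n_i}(Z)$.

Write the action of a basis of $K$ in the basis of matrix units. The
finitely many coefficients generate over $k$ a subfield $F$ of $Z$.
The subalgebra $T=\prod_iM_{n_i}(F)$ is $K$-stable and contains $e$.
Let $p\in F[t]$ be the product of the characteristic polynomials of
the components of $f\hit e$.

If $\OO\supseteq k$ is a discrete valuation ring with field of
fractions $F$, then Lemma \ref{order} shows that $f\hit e$ lies in an
$\OO$-order. Hence $p\in\OO[t]$. On the other hand, every
$c\in F$ transcendental over $k$ lies outside some such ring. Indeed,
complete $c$ to a transcendence basis of $F$ over $k$, take the
valuation $-\deg_c$ on the rational function field generated by this
basis, and extend it to the finite extension $F$. It follows that the
coefficients of $p$ are algebraic over $k$. Since $p(f\hit e)=0$, the
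proof is complete.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
Let $H$ be a semisimple Hopf algebra acting inner faithfully on a
simple artinian algebra $A$. If {\rm (C)} holds, then $A\#H$ and
$A^H$ are simple artinian and the action is Galois.
\end{theorem}

\begin{proof}
Since $A$ is semisimple artinian and $H$ is semisimple, $R=A\#H$ is
semisimple artinian, by the Maschke theorem of Cohen and Fishman
\cite{CF}. Let $e$ be a central idempotent of $R$. It is a central
idempotent of $L$. By Lemma \ref{centralizer} and Proposition
\ref{algebraic}, $f\hit e$ is algebraic over $k$ for every $f\in K$.
Proposition \ref{scalar} gives $e\in k$, so $e$ is $0$ or $1$. Thus
$R$ is simple, and Proposition \ref{simple} gives the remaining
assertions.
\end{proof}

\begin{corollary}\label{division}
Every inner faithful action of a semisimple Hopf algebra $H$ on a
division algebra $D$ is Galois. Both the left and the right dimension
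of $D$ over $D^H$ equal $\dim H$.
\end{corollary}

\begin{proof}
Condition (C) holds, so Theorem \ref{main} applies. The right
dimension is given by Remark \ref{bound}. For the left dimension,
apply the same result to the action of $H^{cop}$ on $D^{op}$.
\end{proof}

\begin{remark}
The proof of Theorem \ref{main} works over any base field, provided
that (C) is kept as a hypothesis. The real counterexamples in
\cite[Section 3.2]{CE} do not satisfy (C). Nor can (C) be omitted for
matrix algebras. If the alternating group $A_5$ acts on
$M_3(\mathbb{C})$ through an irreducible representation, then the
invariants are the scalars and the action is not Galois, because
$9\neq60$.
\end{remark}

\begin{example}
Semisimplicity cannot be replaced by cosemisimplicity in Corollary
\ref{division}. This is known, see \cite[Section 3.2]{CE}, and here
is a short example. Let $k$ have characteristic $p>0$, and let $D$ be
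the division algebra of fractions of the Weyl algebra, with
$\partial x-x\partial=1$. Its center is $k(x^p,\partial^p)$.
Conjugation by $x$ and by $x+1$ generates a group $G$ of
automorphisms of order $p^2$. The fixed ring is the centralizer
$k(x,\partial^p)$ of $x$, which has index $p$. So the inner faithful
action of $kG$ is not Galois.
\end{example}

\section{Duality for arbitrary Hopf algebras}\label{duality}

We now allow $H$ to be any finite dimensional Hopf algebra, and keep
the notation of Section \ref{coring}. The ring $R$ is no longer known
in advance to be semisimple, so we describe all its
$A$-subbimodules.

We use two facts about tensor categories over $k$. First, consider a
$k$-linear abelian category with objects of finite length and finite
dimensional spaces of morphisms. If all its objects are subquotients
of finite direct sums of copies of one object, then it has a
projective generator \cite[Proposition 2.14]{De}. Second, in a finite
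tensor category the tensor product of any object with a projective
one is projective, and the following theorem of Etingof and Ostrik
holds.

\begin{theorem}\cite[Theorem 2.5]{EO}\label{projective}
Let $\Phi:\mathcal{C}\to\mathcal{D}$ be a tensor functor between
finite tensor categories. If every object of $\mathcal{D}$ is a
subquotient of some $\Phi(X)$, then $\Phi$ sends projective objects
to projective objects.
\end{theorem}

\begin{proposition}\label{subbimodules}
If $L=k$, then the $A$-subbimodules of $R$ are exactly the subspaces
$A\otimes X$, where $X$ is a left coideal of $H$.
\end{proposition}

\begin{proof}
Let $\mathcal{C}$ be the category of finite dimensional left
$H$-comodules. For $X\in\mathcal{C}$, let $\Phi(X)=A\otimes X$ with
the bimodule structure
\[
b(a\otimes x)c=\sum ba(x_{-1}\cdot c)\otimes x_0 .
\]
The functor $\Phi$ is exact and faithful, and $\Phi(H)=R$. It is
monoidal through the isomorphisms
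\[
\Phi(X)\otimes_A\Phi(Y)\to\Phi(X\otimes Y),\qquad
(a\otimes x)\otimes_A(b\otimes y)\mapsto
\sum a(x_{-1}\cdot b)\otimes x_0\otimes y .
\]
In particular, $A\otimes X$ is a subbimodule of $R$ for each left
coideal $X$.

Let $\mathcal{D}$ be the full subcategory of $A$-bimodules formed by
the subquotients of the $\Phi(X)$. Each $X$ has left and right duals,
and hence so does $\Phi(X)$. Thus all objects of $\mathcal{D}$ are
finitely generated on both sides. Since $A$ is semisimple, the tensor
product over $A$ and both duality functors are exact. Therefore
$\mathcal{D}$ is closed under these operations. Its unit object $A$
is simple and has endomorphism ring $Z$, which equals $k$ because
$Z\subseteq L$. Consequently
$\Hom_{\mathcal{D}}(Y,Y')\cong\Hom_{\mathcal{D}}(A,Y'\otimes_AY^*)$
is finite dimensional for all $Y,Y'$. Every comodule in $\mathcal{C}$
embeds in some $H^n$, so every object of $\mathcal{D}$ is a
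subquotient of some $R^n$. Hence $\mathcal{D}$ is a finite tensor
category. The comodule $H$ is projective, because $K$ is a Frobenius
algebra. By Theorem \ref{projective}, $R$ is projective in
$\mathcal{D}$.

We next show that $\Phi$ is full. By duality, it suffices to check
that $\Hom_{\mathcal{C}}(k,W)\to\Hom_{\mathcal{D}}(A,\Phi(W))$ is
bijective for all $W\in\mathcal{C}$. For $W=H$ this map is the
inclusion $k\subseteq L$, which is bijective by hypothesis. In
general there is an exact sequence $0\to W\to H^n\to H^m$, and both
sides are left exact in $W$.

Now let $Y$ be a subbimodule of $R$. The sequence
\[
0\to Y\otimes_AR\to R\otimes_AR\to(R/Y)\otimes_AR\to0
\]
splits in $\mathcal{D}$, since its last term is projective. Its
middle term is $\Phi(H\otimes H)\cong R^n$, where $n=\dim H$. A
nonzero integral on $H$ gives a surjection of comodules $H\to k$, and
so a surjection $Y\otimes_AR\to Y$. Thus $Y$ is the image of a
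bimodule map $R^n\to R$. By fullness, this map is $\Phi(u)$ for a
comodule map $u:H^n\to H$. Hence $Y=A\otimes u(H^n)$.
\end{proof}

\begin{theorem}\label{corresp}
Let $H$ be a finite dimensional Hopf algebra acting inner faithfully
on a simple artinian algebra $A$ with center $k$. Assume that
{\rm (C)} holds, as it does when $A$ is a division algebra. Then
$A\#H$ is simple and the action is Galois. Moreover,
\[
X\longmapsto A^X
\]
is an inclusion reversing bijection from the set of left coideal
subalgebras of $H$ to the set of simple artinian subalgebras of $A$
containing $A^H$, and $\End(A_{A^X})=A\#X$.
\end{theorem}

\begin{proof}
By Lemma \ref{centralizer}, $L$ is $K$-stable and finite dimensional
over $k$. Proposition \ref{scalar} gives $L=k$, so Proposition
\ref{subbimodules} applies. Note that every nonzero left coideal $Y$
contains an element $y$ with $\varepsilon(y)=1$, since
$h=\sum h_1\varepsilon(h_2)$ for all $h\in Y$.

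A nonzero ideal of $R$ has the form $A\otimes Y$ with $Y$ a nonzero
left coideal. Choosing $y$ as above, we see that the ideal contains
$\sum S(y_1)y_2=1$. Thus $R$ is simple. By Proposition \ref{simple},
the action is Galois, $E$ is simple artinian, $A_E$ is finitely
generated and $R=\End(A_E)$.

By Proposition \ref{subbimodules}, the subrings $U$ with
$A\subseteq U\subseteq R$ are exactly the $A\#X=A\otimes X$, where
$X$ is a left coideal subalgebra. All of them are simple artinian.
Indeed, a nonzero ideal $I$ of $U$ contains some $y\in H$ with
$\varepsilon(y)=1$, so $I\cdot A\supseteq A(y\cdot1)=A$. It follows
that a product of two nonzero ideals is nonzero. Thus $U$ is prime,
and it is artinian because it is a finitely generated $A$-module.

We now use the Jacobson-Bourbaki correspondence for simple artinian
rings \cite[Theorem 3.2 and Remark 3.3]{CG}, with the sides
interchanged. Since $A_E$ is finitely generated, it states that
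$U\mapsto\End({}_UA)$ and $E'\mapsto\End(A_{E'})$ are mutually
inverse bijections between the simple artinian rings
$A\subseteq U\subseteq\End(A_E)$ and the simple artinian rings
$E\subseteq E'\subseteq A$.

It remains to compute $\End({}_UA)$ for $U=A\#X$. It consists of the
right multiplications by those $b\in A$ for which
$x\cdot(ab)=(x\cdot a)b$ for all $x\in X$ and $a\in A$. Taking $a=1$
gives $b\in A^X$. Conversely, each $b\in A^X$ has this property,
since $\Delta(X)\subseteq H\otimes X$.
\end{proof}

Theorem \ref{corresp} applies, for instance, to the Weyl skew fields
in characteristic zero and to the free skew fields on at least two
generators. We finish with a consequence of both theorems. It extends
the primeness theorem of \cite[Section 4]{LZ} to Ore domains, with no
grading, polynomial identity or homological hypothesis.

\begin{corollary}\label{ore}
Let $H$ act inner faithfully on a right Ore domain $B$ with division
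algebra of fractions $D$. Assume that $H$ is semisimple or that the
center of $D$ is $k$. Then every nonzero ideal of $B\#H$ contains a
nonzero element of $B$. In particular, $B\#H$ is prime and $B$ is a
faithful $B\#H$-module.
\end{corollary}

\begin{proof}
The action extends to $D$ by \cite[Theorem 2.2]{SV}, and it remains
inner faithful. By Theorem \ref{main} or Theorem \ref{corresp},
$R=D\#H$ is simple. Since the antipode is bijective, $R=HD$ is a
finite dimensional right $D$-vector space.

Let $I$ be a nonzero ideal of $B\#H$. Then $ID=IR$ is a right ideal
of $R$, stable under left multiplication by $B\#H$. Left
multiplication by a nonzero $s\in B$ is an injective right $D$-linear
map of $ID$ to itself, so it is bijective. Hence $ID$ is also stable
under $s^{-1}$, and it is an ideal of $R$. Thus $1\in ID$. Taking a
common denominator, we get $1=rs^{-1}$ with $r\in I$ and
$0\neq s\in B$, so $s=r\in I$.

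Primeness follows because $B$ is a domain. Faithfulness follows
because the annihilator of $B$ is an ideal that meets $B$ in zero.
\end{proof}

\section*{Appendix}

We show that, if $H$ is not semisimple and the center of $D$ is
larger than $k$, then $[D:D^H]$ need not divide $\dim H$. Let $k$
have characteristic zero, let $n$ be an odd prime, and let $q\in k$
be a primitive $n$-th root of unity.
\par\smallskip

{\bf 1. The Hopf algebra.} Let $U=U_q(\mathfrak{sl}_2)$, generated by
$e,f,g^{\pm1}$ subject to
\[
geg^{-1}=q^2e,\qquad gfg^{-1}=q^{-2}f,\qquad
ef-fe=\frac{g-g^{-1}}{q-q^{-1}} .
\]
The elements $e^n,f^n,g^{\pm n}$ generate a central Hopf subalgebra
$U_0$. The quotient $H=U/(e^n,f^n,g^n-1)$ is the small quantum group,
of dimension $n^3$.
\par\smallskip

{\bf 2. The division algebra.} Consider the iterated skew polynomial
ring over $k(s)$ in variables $x,y,t$, where $x$ and $y$ commute with
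$s$ and $t$, and
\[
yx=q^2xy,\qquad ts=qs^{-1}t .
\]
Let $D$ be its division algebra of fractions. The elements $x^n$,
$y^n$, $t^2$, $s+qs^{-1}$ and $s^n+s^{-n}$ are central. The $2n^2$
monomials $x^iy^jt^m$, with $0\leq i,j<n$ and $m\in\{0,1\}$, form a
right basis of $D$ over the field $E=k(s,x^n,y^n,t^2)$.
\par\smallskip

{\bf 3. The action.} A direct check of the relations gives an algebra
homomorphism $\phi:U\to D$ with
\[
\phi(e)=x,\qquad \phi(g)=y,\qquad
\phi(f)=\frac{s+s^{-1}-qy-q^{-1}y^{-1}}{(q-q^{-1})^2}\,x^{-1}.
\]
We have $s+s^{-1}-w-w^{-1}=s^{-1}(s-w)(s-w^{-1})$. Multiplying these
identities for $w=q^iy$, $0\leq i<n$, gives
\[
\phi(f)^n=\frac{s^n+s^{-n}-y^n-y^{-n}}{(q-q^{-1})^{2n}}\,x^{-n}.
\]
Thus $\phi(U_0)$ is central in $D$. Consequently $U_0$ acts trivially
in the adjoint action $u\cdot d=\sum\phi(u_1)\,d\,\phi(S(u_2))$, which
therefore descends to an action of $H$ on $D$.
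\par\smallskip

{\bf 4. The invariants.} The algebra $D^H$ is the centralizer of
$\phi(U)$, that is, of $x$, $y$ and $s+s^{-1}$. Since $s+qs^{-1}$ is
central and $q\neq1$, it is also the centralizer of $x$, $y$ and $s$.
Expand an element of $D$ in the basis above. Commuting with $x$ and
$y$ leaves only the terms with $i=j=0$, and commuting with $s$ then
excludes the term with $m=1$. Hence $D^H=E$ and
\[
[D:D^H]=2n^2,
\]
which does not divide $n^3$.

The action is inner faithful. Indeed, a Hopf quotient through which
it factors has dimension at least $2n^2$ by Remark \ref{bound}. This
dimension divides $n^3$ by the Nichols-Zoeller Theorem
\cite[Section 3.1]{Mo}, so it equals $n^3$.

\end{document}
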